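\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\newcommand{\bj}{\boldsymbol{j}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\pto}{\stackrel{p}{\rightarrow}}
\newcommand{\dto}{\stackrel{d}{\rightarrow}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{\bf A Short Proof of Asymptotic Normality for Doubly Distributed Estimation with Correlated Outcomes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the main theorem of \cite{HS20}, which states that their closed-form combination of correlated block estimators is asymptotically normal with the covariance of the optimal generalized method of moments (GMM) estimator. The proof uses one identity for least squares residuals, Chebyshev's inequality, the law of large numbers and the central limit theorem. It dispenses with their stochastic equicontinuity assumption, with convergence rates for the estimated weights, and with any balance between group sizes. We also examine their two extensions to a diverging number of data divisions. As stated, one is false and the other has contradictory hypotheses. The same identity proves a single corrected version of both.
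\end{abstract}

\section{INTRODUCTION}

When many correlated outcomes are recorded on each of $N$ subjects, a joint analysis may be too costly. The Doubly Distributed and Integrated Method of Moments (DDIMM) of \cite{HS20}, hereafter HS, splits the subjects into $K$ groups and the outcomes into $J$ blocks. It solves estimating equations on each of the $JK$ pieces and merges the solutions by an explicit formula. The key result of HS, their Theorem 5, says that for fixed $K$ and $J$ this formula has the same normal limit as the optimal GMM estimator of \cite{Hansen}. Their Theorems 6 and 7 let $K$, and then also $J$, diverge. We follow the numbering of the arXiv version.

HS prove Theorem 5 by first establishing consistency and then deriving the limit law. They use two appendix lemmas, a stochastic equicontinuity assumption with a rate, and root-$N$ expansions of three matrices that are proved in a supplement. Theorem 6 takes three more lemmas, and Theorem 7 draws on GMM theory with many moment conditions.

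Several earlier works are close to ours. DDIMM extends the single split method of \cite{HS21} and is related to the aggregated estimator of \cite{LinXi}. \cite{HS22} write a similar estimator in stacked matrix form, and refer to HS for the proof of its normality. Fitting a restricted parameter to unrestricted estimates by least squares is classical minimum distance estimation \citep{Ferguson,NM}. The textbook treatment passes to the limit in a sandwich formula. This needs a fixed dimension and an invertible limiting information matrix, and it takes the limit law of the unrestricted estimates as an input. For Lipschitz estimating functions, that input is usually derived from empirical process theory \citep[Theorem 5.21]{vdV}. Combinations of a growing number of estimators are studied by \cite{CJL} and, for independent groups, by \cite{GuChen} and \cite{GuerreWang}.

Our proof works with the least squares residual instead of the sandwich formula. The effect of estimating the weights is exactly the weight error multiplied by this residual, and the residual is controlled because the estimator minimizes it. Thus no preliminary consistency proof is needed, and the estimated information matrix is never expanded or inverted. The device is modelled on the Aubin--Nitsche duality argument in finite element analysis \citep{Ciarlet}. The block estimators are handled by a finite net argument of the kind used by \cite{Bickel}. Neither idea is new. Our contribution is to show that together they give a complete proof of about a page, under weaker assumptions than those of HS.

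Section \ref{sec:form} describes the estimator. Section \ref{sec:asy} proves the identity, the main theorem, and a version for diverging $K$ and $J$. Section \ref{sec:disc} is a brief discussion. The Appendix shows why Theorems 6 and 7 of HS need different hypotheses.

\section{FORMULATION}
\label{sec:form}

We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a matrix. Let $\kappa(A)=\|A\|\|A^{-1}\|$ and $a^{\otimes2}=aa^T$.

\subsection{Block analyses}

Group $k$ contains $n_k$ subjects, with $N=\sum_k n_k$ and $n_{\min}=\min_k n_k$. Subjects are independent, and identically distributed within a group; see Remark \ref{rem:fixed} for fixed covariates. The parameter $\eta=(\theta,\zeta)\in\mathbb R^{p+d}$ has true value $\eta_0$. Block $(j,k)$ involves the common parameter $\theta$ and its own nuisance parameter $\zeta_{jk}$. Let $L_{jk}$ be the selection matrix with $L_{jk}\eta=(\theta,\zeta_{jk})$, and put $\beta_{jk0}=L_{jk}\eta_0$.

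Subject $i$ contributes a kernel $\tau_{i,jk}(\beta)$ of the same dimension as $\beta$, which is the pair $(\psi_{i,jk},g_{i,jk})$ of HS. The block estimator $\wh\beta_{jk}$ is a root of $T_{jk}(\beta)=n_k^{-1}\sum_i\tau_{i,jk}(\beta)$. The block also returns an estimator $\wh S_{jk}$ of the sensitivity matrix $s_{jk}=-\nabla E\tau_{i,jk}(\beta_{jk0})$.

Dropping the index $j$ denotes stacking over $j=1,\ldots,J$, with each block keeping its own copy of $\theta$. This defines $L_k$, $\beta_{k0}$, $\wh\beta_k$ and $\tau_{i,k}$. Let
\begin{align*}
D_k&=\diag\{s_{jk}\}_{j=1}^J, & v_k&=E\,\tau_{i,k}(\beta_{k0})^{\otimes2}, & W_k&=D_k^Tv_k^{-1}D_k,\\
\wh D_k&=\diag\{\wh S_{jk}\}_{j=1}^J, & \wh V_k&=n_k^{-1}\textstyle\sum_i\tau_{i,k}(\wh\beta_k)^{\otimes2}, & \wh W_k&=\wh D_k^T\wh V_k^{-1}\wh D_k,
\end{align*}
and let $\wt V_k=n_k^{-1}\sum_i\tau_{i,k}(\beta_{k0})^{\otimes2}$. The corresponding block diagonal matrices over $k$ are $D,v,W,\wh D,\wh V,\wh W$ and $\wt V$. Finally, let $u$, $z$ and $X$ be the stacks over $k$ of
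\[
u_k=n_k^{1/2}(\wh\beta_k-\beta_{k0}),\qquad
z_k=n_k^{-1/2}\sum_i\tau_{i,k}(\beta_{k0}),\qquad
X_k=(n_k/N)^{1/2}L_k .
\]
Every coordinate of $\eta$ occurs in some block, so $X$ has full column rank.

\subsection{Integration}

The DDIMM estimator is
\begin{equation}
\wh\eta=\Big(\sum_{k=1}^K n_kL_k^T\wh W_kL_k\Big)^{-1}\sum_{k=1}^K n_kL_k^T\wh W_k\wh\beta_k .
\label{eq:def}
\end{equation}
HS write it entry by entry, using matrices $\wh C_{k,i}$ in which $i$ indexes a block. To see that the two forms agree, order their moment conditions by group and block. Their sample covariance is then $\diag\{(n_k/N)\wh V_k\}_k$, and the construction in their Section 5.1 reads
\begin{equation}
n_k^2\,\wh C_{k,i}=Nn_k\sum_{j=1}^J L_{jk}^T\wh S_{jk}^T[\wh V_k^{-1}]_{ji}\wh S_{ik}L_{ik}.
\label{eq:C}
\end{equation}
Their estimator is the average, with these matrix weights, of vectors that $L_{ik}$ maps to $\wh\beta_{ik}$. Summing over $i$ gives \eqref{eq:def}.

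In the same ordering, their sensitivity matrix is the stack of the $(n_k/N)D_kL_k$ and their variability matrix is $\diag\{(n_k/N)v_k\}_k$. The Godambe information of the optimal GMM estimator is therefore
\[
\bj=\sum_{k=1}^K (n_k/N)L_k^TW_kL_k=X^TWX .
\]

\section{ASYMPTOTIC PROPERTIES}
\label{sec:asy}

\subsection{A residual identity}

Put $h=N^{1/2}(\wh\eta-\eta_0)$ and define the residual $r=u-Xh$.

\begin{lemma}
\label{lem}
If $\wh W$ is positive definite, then
\[
\bj h=X^TWu+X^T(\wh W-W)r
\qquad\text{and}\qquad
\|r\|^2\le\kappa(\wh W)\|u\|^2 .
\]
\end{lemma}

\begin{proof}
Since $r_k=n_k^{1/2}(\wh\beta_k-L_k\wh\eta)$, equation \eqref{eq:def} says that $X^T\wh Wr=0$. Hence $X^T(\wh W-W)r=-X^TWr=\bj h-X^TWu$. The same orthogonality gives $u^T\wh Wu=r^T\wh Wr+(Xh)^T\wh W(Xh)\ge r^T\wh Wr$, which implies the inequality.
\end{proof}

\subsection{Asymptotic results for fixed $K$ and $J$}

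Let $K$, $J$ and the distribution in each group be fixed. We assume the following for every $k$.
\begin{enumerate}[label=(C.\arabic*)]
\item\label{c1} $E\tau_{i,k}(\beta_{k0})=0$, and $v_k$ is finite and positive definite.
\item\label{c2} Near $\beta_{k0}$, the kernel $\tau_{i,k}$ is Lipschitz with a nonrandom constant $\ell$. Its mean is differentiable at $\beta_{k0}$.
\item\label{c3} $u_k=O_p(1)$ and $\wh D_k\pto D_k$.
\end{enumerate}
All three are contained in the hypotheses of Theorem 5 of HS. Conditions \ref{c1} and \ref{c2} are parts of their (A.1) and (A.2), and $u_k=O_p(1)$ is the first half of their (A.5). They define $\wh S_{jk}$ as a root-$n_k$ consistent estimate of the sensitivity at $\wh\beta_{jk}$, and assume that the sensitivity is continuous. Of this we retain only $\wh S_{jk}\pto s_{jk}$. We do not use the equicontinuity condition in the second half of (A.5).

\begin{theorem}[Asymptotic normality of DDIMM]
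\label{thm:fixed}
Under \ref{c1}--\ref{c3}, the matrix $\bj$ is positive definite and, as $n_{\min}\to\infty$,
\[
\bj^{1/2}N^{1/2}(\wh\eta-\eta_0)\dto\mathcal N(0,I_{p+d}).
\]
\end{theorem}

When the proportions $n_k/N$ have positive limits, $\bj$ has a positive definite limit $\bj_0$, and the conclusion becomes $N^{1/2}(\wh\eta-\eta_0)\dto\mathcal N(0,\bj_0^{-1})$. This is Theorem 5 of HS. Theorem \ref{thm:fixed} also allows proportions that oscillate or tend to zero.

\begin{proof}
\emph{Block estimators.} Fix $k$ and let
\[
R(t)=n_k^{-1/2}\sum_i\big\{\tau_{i,k}(\beta_{k0}+n_k^{-1/2}t)-\tau_{i,k}(\beta_{k0})\big\}+D_kt .
\]
For each $t$, condition \ref{c2} gives $ER(t)\to0$ and $E\|R(t)-ER(t)\|^2\le\ell^2\|t\|^2/n_k$, so $R(t)\pto0$. On any fixed ball, $R$ is $(\ell+\|D_k\|)$-Lipschitz once $n_k$ is large. The supremum of $\|R\|$ over the ball thus exceeds its maximum over a finite $\epsilon$-net by at most $(\ell+\|D_k\|)\epsilon$. Hence $R\pto0$ uniformly on balls. Since $u_k=O_p(1)$ and $\wh\beta_k$ is a root,
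\[
D_ku_k-z_k=R(u_k)\pto0 .
\]
The central limit theorem and the independence of the groups give $Du\dto\mathcal N(0,v)$. This limit is not supported on a proper subspace, so the square matrix $D$ is invertible. Therefore $W$ and $\bj$ are positive definite, and $u\dto\mathcal N(0,W^{-1})$.

\emph{Weights.} With probability tending to one, replacing $\beta_{k0}$ by $\wh\beta_k$ moves every $\tau_{i,k}$ by at most $\rho_k=\ell n_k^{-1/2}\|u_k\|$. Expanding the outer products and using the Cauchy--Schwarz inequality, we get
\begin{equation}
\|\wh V_k-\wt V_k\|\le2\rho_k\|\wt V_k\|^{1/2}+\rho_k^2 .
\label{eq:plug}
\end{equation}
Here $\rho_k\pto0$, and $\wt V_k\pto v_k$ by the law of large numbers. Together with \ref{c3}, this gives $\wh W\pto W$. In particular, \eqref{eq:def} is well defined with probability tending to one.

\emph{Integration.} The nonrandom matrix $A=X\bj^{-1/2}$ satisfies $A^TWA=I$, so it is bounded. By Lemma \ref{lem}, $r=O_p(1)$ and
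\[
\bj^{1/2}h=A^TWu+A^T(\wh W-W)r=A^TWu+o_p(1).
\]
Every subsequence has a further subsequence along which $A$ converges, say to $A_0$. Along it, the right side tends in law to $\mathcal N(0,A_0^TWA_0)=\mathcal N(0,I)$.
\end{proof}

\begin{remark}
\label{rem:fixed}
Identical distribution is used only for three limits: $ER(t)\to0$, $z_k\dto\mathcal N(0,v_k)$ and $\wt V_k\pto v_k$. HS adopt it implicitly, since their sensitivity and variability matrices do not depend on the subject. With fixed covariates, let $D_k$ and $v_k$ be limits of averages over subjects. The proof is unchanged provided that the mean functions are differentiable uniformly in $i$ and the kernels satisfy Lindeberg's condition.
\end{remark}

\subsection{Asymptotic results for diverging $K$ and $J$}

Now let $K$, $J$ and the distributions depend on $N$. The Appendix shows that the assumptions of HS do not suffice for their Theorem 6, and cannot be met in their Theorem 7. We use the following conditions instead, with a constant $C$ that does not depend on $j$, $k$ or $N$.
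\begin{enumerate}[label=(C.\arabic*),start=4]
\item\label{c4} The dimension of $\beta_{jk0}$ and the norms of $v_k$, $v_k^{-1}$, $D_k$ and $D_k^{-1}$ are at most $C$. Moreover, $E\tau_{i,k}(\beta_{k0})=0$ and $E\{x^T\tau_{i,k}(\beta_{k0})\}^4\le C\|x\|^4$ for all $x$.
\item\label{c5} $E\|\wh\beta_{jk}-\beta_{jk0}\|^2\le C/n_k$ and $E\|\wh S_{jk}-s_{jk}\|^2\le C/n_k$.
\item\label{c6} On the ball $\|\beta-\beta_{jk0}\|\le1/C$, the kernel $\tau_{i,jk}$ is $C$-Lipschitz and
\[
\|T_{jk}(\beta)-T_{jk}(\beta_{jk0})+s_{jk}(\beta-\beta_{jk0})\|\le C\|\beta-\beta_{jk0}\|^2+\Lambda_{jk}/n_k ,
\]
where $\Lambda_{jk}\ge0$ is a random variable with $E\Lambda_{jk}\le C$.
\end{enumerate}
Conditions \ref{c5} and \ref{c6} are blockwise moment counterparts of (A.5) in HS. If the kernels also have uniformly Lipschitz gradients, Taylor's formula gives the inequality in \ref{c6} with $\Lambda_{jk}=n_k\|\nabla T_{jk}(\beta_{jk0})+s_{jk}\|^2$.

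\begin{theorem}
\label{thm:div}
Suppose \ref{c4}--\ref{c6} hold and $J^2K/n_{\min}\to0$. For every sequence of nonrandom, nonzero vectors $c\in\mathbb R^{p+d}$,
\[
(c^T\bj^{-1}c)^{-1/2}\,N^{1/2}c^T(\wh\eta-\eta_0)\dto\mathcal N(0,1).
\]
Consequently, if nonrandom matrices $H$ have a fixed number of rows and $H\bj^{-1}H^T\to\bj_H$, then $N^{1/2}H(\wh\eta-\eta_0)\dto\mathcal N(0,\bj_H)$.
\end{theorem}

For groups of comparable size, the growth condition is $JK=o(N^{1/2})$. It contains the ranges $K=O(N^{1/2-\delta})$ with $J$ fixed, and $JK=O(N^{1/2-\delta})$, considered by HS.

\begin{proof}
Scale $c$ so that $c^T\bj^{-1}c=1$, and put $a=X\bj^{-1}c$ and $b=v^{-1}Da$. These vectors are nonrandom, and they are bounded because $a^TWa=b^Tvb=1$. We index their subvectors like those of $u$. Write $n=n_{\min}$.

We first check that Lemma \ref{lem} applies. By \ref{c5}, $E\|u\|^2=O(JK)=o(n)$. So with probability tending to one, every $\wh\beta_{jk}$ lies in the ball of \ref{c6}, and we work on this event. Then \eqref{eq:plug} holds with $\ell=C$, where $\max_k\rho_k\pto0$ and $E\rho_k^2=O(J/n)$. For nonrandom $x$, condition \ref{c4} and the Cauchy--Schwarz inequality in each of the $O(J)$ coordinates give
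\begin{equation}
E\|(\wt V_k-v_k)x\|^2\le n_k^{-1}E\big[\|\tau_{i,k}(\beta_{k0})\|^2\{x^T\tau_{i,k}(\beta_{k0})\}^2\big]=O(J/n)\|x\|^2 .
\label{eq:V}
\end{equation}
Summing over coordinate vectors $x$ and over $k$ shows that $E\|\wt V-v\|^2=O(J^2K/n)$. Also $E\|\wh D-D\|^2=O(JK/n)$ by \ref{c5}. With \eqref{eq:plug} and \ref{c4}, it follows that $\|\wh V-v\|$, $\|\wh D-D\|$ and $\|\wh W-W\|$ are $o_p(1)$. Lemma \ref{lem} now gives $\|r\|^2=O_p(JK)$ and
\[
c^Th=b^Tz+b^T(Du-z)+r^T(\wh W-W)a .
\]

The first term has variance one. It is a sum of independent centred variables whose fourth moments add up to at most $C\sum_k\|b_k\|^4/n_k\to0$. By Lyapunov's theorem, it tends in law to $\mathcal N(0,1)$.

By \ref{c6}, the second term is at most $n^{-1/2}\sum_{j,k}\|b_{jk}\|(C\|u_{jk}\|^2+\Lambda_{jk})$ in absolute value. This bound has mean $O\{(JK/n)^{1/2}\}=o(1)$.

For the third term, $vb=Da$ gives
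\[
(\wh W-W)a=\wh D^T\wh V^{-1}\big\{(\wh D-D)a-(\wh V-v)b\big\}+(\wh D-D)^Tb .
\]
The vectors $(\wh D-D)a$ and $(\wh D-D)^Tb$ have mean square $O(1/n)$, by \ref{c5} and block diagonality. By \eqref{eq:plug} and \eqref{eq:V},
\[
\|(\wh V-v)b\|^2\le2\|(\wt V-v)b\|^2+O_p(1)\sum_k\rho_k^2\|b_k\|^2=O_p(J/n).
\]
The square of the third term is therefore $O_p(JK)\,O_p(J/n)=o_p(1)$. This proves the first claim. The second follows from the Cram\'er--Wold device.
\end{proof}

\section{DISCUSSION}
\label{sec:disc}

Both theorems rest on the orthogonality $X^T\wh Wr=0$. In fixed dimension the residual is bounded in probability, so consistent weights are enough. In growing dimension the residual is $O_p\{(JK)^{1/2}\}$, and the weight error in one nonrandom direction is $O_p\{(J/n_{\min})^{1/2}\}$. Their product accounts for the growth condition.

Theorem \ref{thm:fixed} recovers the main theorem of HS in full. Theorem \ref{thm:div} is a corrected form of their extensions and has different hypotheses. The examples below show that its moment and group size conditions cannot simply be deleted, although we do not claim that fourth moments are the weakest possible requirement.

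\appendix
\section{Additional proofs}

\subsection{Counterexamples to Theorem 6 of HS}

That theorem asserts a centred normal limit for $N^{1/2}H(\wh\eta-\eta_0)$ when $H$ is bounded, $J$ is fixed, $K=O(N^{1/2-\delta})$ and $n_{\min}\to\infty$. Its only other assumptions are those of their Theorem 5. In both examples below, $J=1$, all subjects have the same law, and the kernel is a finite-variance observation minus a smooth invertible function of the parameter. Conditions (A.1), (A.2) and (A.5) then hold with the same constants in every group, and the supremum in (A.5) is zero. We let $m\to\infty$.

\medskip\noindent
\emph{Equal groups with heavy tails.} The mechanism is the known bias from correlation between estimates and estimated weights \citep{AS,GuerreWang}. Take the kernel $y-\theta$, with $\theta_0=0$ and no nuisance parameter, as Section 3.3 of HS permits. With probability $1/2$ let $y$ be uniform on $[-7/3,-1]$, and otherwise let it have the Pareto tail $t^{-5/2}$, $t\ge1$. Then $Ey=0$, $Ey^2<4$ and $|y|\ge1$. Use $K=m^2$ groups of size $n=m^3$, so that $K=N^{2/5}$.

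Let $\bar y_k$ and $Q_k\ge1$ be the means of $y$ and $y^2$ in group $k$. Then $\wh V_k=Q_k-\bar y_k^2$ and
\[
\wh\theta=\sum_k(\bar y_k/\wh V_k)\Big/\sum_k(1/\wh V_k).
\]
Since $E\sum_k\bar y_k^2=O(1/m)$, all $\wh V_k$ exceed $1/2$ with probability tending to one. The denominator is then at most $2K$, and replacing $\wh V_k$ by $Q_k$ changes the numerator by at most $2\sum_k|\bar y_k|^3=O_p(m^{-3/2})$. The variance of $\sum_k\bar y_k/Q_k$ is $O(1/m)$. So the numerator equals $K\mu+O_p(m^{-1/2})$, where $\mu=E(y/Q_1)$ and $y$ is the first observation in group 1.

The variable $Q'=Q_1-y^2/n\ge1/2$ is independent of $y$. Hence $E(y/Q')=0$ and
\[
-\mu=E\{y^3/(nQ_1Q')\}.
\]
Negative values of $y$ contribute $O(1/n)$. The event $\{n^{1/2}<y\le2n^{1/2},\,Q'\le8\}$ has probability of order $n^{-5/4}$, and on it the integrand is at least $n^{1/2}/96$. Thus $\mu\le-\gamma n^{-3/4}$ for some $\gamma>0$ and all large $n$, so $K\mu\le-\gamma m^{-1/4}$. With probability tending to one, $N^{1/2}\wh\theta\le-\gamma m^{1/4}/4$, which tends to $-\infty$.

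\medskip\noindent
\emph{Unequal groups with Gaussian data.} Take the kernel $(y-\theta,\,x-\log\zeta_k)$ with $(y,x)\sim\mathcal N(0,I_2)$, so that $\theta_0=0$ and $\zeta_{k0}=1$. Let $\wh D_k=\diag(1,e^{-\bar x_k})$. Conditions \ref{c4}--\ref{c6} hold. Use $m^2$ groups of size $m$ and one group of size $m^8$, so that $K=O(N^{1/4})$. Choose the row vector $H$ for which
\[
N^{1/2}H(\eta-\eta_0)=m^{-1/2}\sum_{k\le m^2}(\zeta_k-1).
\]
Then $\|H\|\le1$ and $H\bj^{-1}H^T=1$.

Solving \eqref{eq:def} shows that $\wh\theta$ is the average of the $\bar y_k$ with weights $n_k/\wh V_{k,11}$, and that the combined estimator of $\zeta_k$ is
\[
e^{\bar x_k}\big\{1-(\wh V_{k,12}/\wh V_{k,11})(\bar y_k-\wh\theta)\big\}.
\]
The $\bar y_k$ are centred Gaussian and independent of all the $(\bar x_k,\wh V_k)$. Conditionally on the latter, $N^{1/2}H(\wh\eta-\eta_0)$ is therefore symmetric about $m^{-1/2}\sum_{k\le m^2}(e^{\bar x_k}-1)$. This centre has mean $m^{3/2}(e^{1/(2m)}-1)\ge m^{1/2}/2$ and bounded variance. Hence the statistic exceeds $m^{1/2}/4$ with probability at least $1/2-o(1)$, and it has no limit law.

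\subsection{The hypotheses of Theorem 7 of HS}

Let $C_{k,i}$ be the matrix $\wh C_{k,i}$ of \eqref{eq:C} evaluated at the true parameters, and put
\[
M_{k,i}=\Big(\sum_{l,j}n_l^2C_{l,j}\Big)^{-1}n_k^2C_{k,i}.
\]
The theorem assumes that $M_{k,i}=O_p(N^{-\delta_1})$, and its proof uses this bound uniformly in $(k,i)$. It also assumes $JK=O(N^{1/2-\delta_3})$ and $\delta_1+\delta_3+\delta_2/2>1$, where $\delta_2\le1$ and $\delta_3<1/2$. In particular, $\delta_1+\delta_3>1/2$. But the $M_{k,i}$ sum to the identity, so
\[
1\le\sum_{k,i}\|M_{k,i}\|=O_p(N^{1/2-\delta_1-\delta_3})=o_p(1),
\]
which is impossible. The theorem is thus true only vacuously.

When nuisance parameters are present, the contradiction does not need uniformity. By \eqref{eq:C}, a coordinate vector belonging to $\zeta_{ik}$ is annihilated by every $M_{l,j}$ other than $M_{k,i}$. Hence $\|M_{k,i}\|\ge1$, whereas the hypotheses force $\delta_1>0$.

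\end{document}
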